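\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\tent}{t_{\rm ent}}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[Block Averages from a single path]{Block Averages from a single path:\\
a short proof of the mixing profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Gaussian cutoff profile for
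Repeated Block Averages, a theorem of Caputo, Quattropani and Sau, under the
original hypotheses and with convergence in probability. A random walk is run
through the blocks. The mass at its endpoint is at least the probability of its
path, and the exact $L^2$ identity shows that the mean difference is at most
$1/n$. This determines the expected distance to equilibrium. Concentration then
follows from convexity and a martingale variance bound. The same estimates give
the order of the mixing time, the cutoff criterion, the window, and the
Poissonian profile for blocks of polynomial size.
\end{abstract}
\maketitle

\section{Introduction}
Place a unit of mass on one of $n$ sites. At each step, draw a random set of
sites, called a block, and share the mass it contains equally among its members.
For blocks of size two, Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ22} proved
that the distance to the flat configuration has a cutoff at time
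$\frac n2\log_2n$, with a Gaussian profile. Caputo, Quattropani and Sau
\cite{CQS24} extended this to blocks of a random size $X$, whose law may depend
on $n$. Their main theorem, Theorem \ref{th:profile} below, gives a Gaussian
profile around the entropic time $n\log n/\E[X\log X]$.

The proof in \cite{CQS24} follows marked chunks of mass in a fragmentation
process. One chunk is easy to describe, and most of the work concerns two of
them. An analysis of their meetings shows that small fragments do not accumulate
on a few sites \cite[Lemma 4.1]{CQS24}. Their asymptotic independence then gives
convergence in probability \cite[Section 6.1]{CQS24}; this requires a separation
time, several truncations, a coupling and the Efron--Stein inequality.

Here we dispense with the second chunk by means of two observations. The first
is that the expected mass at the position of one chunk is the expected squared
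$L^2$ norm of the configuration, which is known exactly. On its own, this
formula overestimates the mixing time, because it is dominated by rare large
fragments. But the expected size of the chunk's own fragment accounts for all of
it, except for at most $1/n$. Subtracting the two expectations thus bounds the
contribution of all other fragments at once (Lemma \ref{lem:key}).

The second observation is that the distance concentrates whenever its mean
varies slowly and very large blocks are rare. A late update moves little mass,
so it contributes little variance. The early updates cannot produce a state
worse than a Dirac mass, so their contribution is bounded by a decrement of the
mean distance (Lemma \ref{lem:var}).

We close with the debts to earlier work. Following a size-biased coordinate is
an idea of \cite{CDSZ22}. Our walk and its weight are the chunk and its pile
size in \cite{CQS24}, where their law is computed; see \cite{BCS19} for path
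weights and entropic times of Markov chains. Discarding the heavy part and
smoothing the rest in $L^2$ comes from \cite{BLPS18,CDSZ22}, and our
Lemma \ref{lem:bounds} is a variant of \cite[Lemmas 3.7 and 3.8]{CQS24}. That
Dirac masses are the worst initial states is also known \cite{CDSZ22,MSW22}.
Among later works, \cite{CQS25} applies the pile dynamics to pairwise exchange
models and finds the profile of an expected distance. Yao and Zhang \cite{YZ26}
give a cutoff criterion for edge averaging on graphs in terms of the mass seen
by the same walk. They obtain a Gaussian profile on random regular graphs, with
convergence in probability coming from a two-walk limit theorem. The theorems
below all belong to \cite{CQS24}. As far as we know, the two shortcuts above and
the upper bound in Section \ref{sec:det} are new.

\section{Model and main results}
\subsection{The process}
Let $V=\{1,\dots,n\}$ and $\pi\equiv1/n$. For $v\in\R^V$ and $A\subset V$, put
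\[
v(A)=\sum_{x\in A}v(x),\qquad \|v\|^2=\sum_{x\in V}v(x)^2,\qquad
\|v\|_{\rm TV}=\frac12\sum_{x\in V}|v(x)|.
\]
The vector $\varPsi_Av$ equals $v(A)/|A|$ on $A$ and $v$ elsewhere. The map
$\varPsi_A$ is linear, fixes $\pi$, preserves $v(V)$, and does not increase
$\|\cdot\|_{\rm TV}$.

Let $X$ take values in $\{2,\dots,n\}$. The blocks $A_1,A_2,\dots$ are i.i.d.;
each has size distributed as $X$ and is uniform given its size. Starting from a
probability vector $\eta_0$, set
\[
\eta_t=\varPsi_{A_t}\eta_{t-1},\qquad \dtv(t)=\|\eta_t-\pi\|_{\rm TV},\qquad
\cF_t=\sigma(A_1,\dots,A_t).
\]
In the theorems, $\eta_0$ is the Dirac mass at a site $x_0$. We reserve the
notation $D(t)=\E[\dtv(t)]$ for this case. The function $D$ is non-increasing
and does not depend on $x_0$. Let $\tmix(\eps)=\inf\{t:D(t)<\eps\}$.

Limits are taken as $n\to\infty$, and non-integer times are rounded down. We
write $a\ll b$, $a\sim b$ and $a\lesssim b$ when $a/b$ tends to $0$, tends to
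$1$ and is bounded, respectively, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\subsection{Timescales}
Define $Y$ by $\Prob(Y=k)=k\,\Prob(X=k)/\E[X]$, and let $\mu$ and $\sigma^2$ be
the mean and variance of $\log Y$. With
\[
p=\frac{\E[X]}n,\qquad N=\frac{\log n}\mu\in[1,\log_2n],\qquad
\rho=\frac\sigma\mu,
\]
the entropic time and the window of \cite{CQS24} are
\[
\tent=\frac Np,\qquad \tw=\frac{(1+\rho)\sqrt N}p.
\]
Relaxation in $L^2$ takes a time of order $1/p$. Indeed, as $\E[X]\ge2$,
\[
\lambda:=1-\frac{\E[X]-1}{n-1}\le1-\frac p2,
\]
and we have the following standard computation; cf.\
\cite{AL12,CDSZ22,Spi22,CQS24}. Its proof is in Appendix \ref{app}.

\begin{proposition}\label{pr:L2}
Let $v(V)=0$. If $A$ is a uniform subset of size $k$, then
\begin{equation}\label{eq:sample}
\E[v(A)]=0,\qquad \E[v(A)^2]\le\frac kn\,\|v\|^2.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:L2}
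\E\big[\|\varPsi_{A_t}\cdots\varPsi_{A_1}v\|^2\big]=\lambda^t\|v\|^2.
\end{equation}
\end{proposition}

The four theorems that follow are Theorems 2.5, 2.7--2.8, 2.10 and 2.13 of
\cite{CQS24}.

\begin{theorem}[Order of the mixing time]\label{th:order}
Whatever the law of $X$, one has $\tmix(\eps)\asymp\tent$ for each
$\eps\in(0,1)$.
\end{theorem}

\subsection{Cutoff, window and profile}
Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and put
$R_j=\sum_{i\le j}(\log Y_i-\mu)$. The condition $\mu\ll\log n$ means that
$N\to\infty$. The two conditions $\mu\ll\log n$ and $\sigma^2\ll\mu\log n$
together mean that
\begin{equation}\label{eq:H}
1+\rho^2\ll N.
\end{equation}

\begin{theorem}[Cutoff and window]\label{th:cutoff}\
\begin{enumerate}
\item[(a)] If $N\to\infty$ and $R_{\lfloor N\rfloor}/\log n\to0$ in probability,
then $\tmix(\eps)\sim\tent$ for each $\eps\in(0,1)$.
\item[(b)] Under \eqref{eq:H},
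$\tmix(\eps)-\tmix(1-\eps)\lesssim\tw\ll\tent$ for each $\eps\in(0,\frac12)$.
\end{enumerate}
\end{theorem}

The main result identifies the distance inside the window. The sequence $\rho$
need not converge or be bounded.

\begin{theorem}[Cutoff profile]\label{th:profile}
Assume \eqref{eq:H}. Suppose that either $\sigma=0$ for all $n$, or $\sigma>0$
and $R_{\lfloor N\rfloor}/(\sigma\sqrt N)$ converges in law to a standard
Gaussian. Then, with $\Phi$ the standard Gaussian distribution function,
\[
\dtv(\tent+\beta\tw)-\Phi\bigg(-\beta\,\frac{1+\rho}{\sqrt{1+\rho^2}}\bigg)
\overset{\Prob}\longrightarrow0,\qquad\beta\in\R.
\]
\end{theorem}

\subsection{Deterministic block sizes}
For $X\equiv k$, Theorem \ref{th:profile} covers $k=n^{o(1)}$. For polynomial
$k$, time is counted from $\tau=\inf\{t\ge1:x_0\in A_t\}$.

\begin{theorem}[Poissonian profile]\label{th:poisson}
Let $X\equiv k$, where $\log k/\log n\to\delta\in(0,1)$ and $1/\delta\notin\N$.
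Then
\[
\dtv(\tau+\beta n/k)\overset{\Prob}\longrightarrow
\Prob\big({\rm Poi}(\beta)<\lfloor1/\delta\rfloor\big),\qquad\beta\ge0.
\]
\end{theorem}

\subsection{Outline of the paper}
Section \ref{sec:paths} contains three non-asymptotic lemmas, valid for every
law of $X$. Theorems \ref{th:order} and \ref{th:cutoff} are deduced from them in
Section \ref{sec:cutoff}, Theorem \ref{th:profile} in Section \ref{sec:profile},
and Theorem \ref{th:poisson} in Section \ref{sec:det}. These last three sections
are independent of one another.

\section{Paths \& weights}\label{sec:paths}
In this section $\eta_0$ is any deterministic probability vector.

\subsection{The walk and its weight}
Draw $W_0$ from $\eta_0$, independently of the blocks. If $W_{s-1}\in A_s$,
choose $W_s$ uniformly in $A_s$ and set $Z_s=|A_s|$. Otherwise, set
$W_s=W_{s-1}$ and $Z_s=1$. Define
\[
S_t=\sum_{s=1}^t\log Z_s,\qquad \omega_t=\eta_0(W_0)\,e^{-S_t}.
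\]
Write $\mathsf P$ and $\mathsf E$ for probability and expectation given the
blocks. Under $\mathsf P$, step $s$ has transition matrix $\varPsi_{A_s}$. Hence
$W_t$ has law $\eta_t$, and the \emph{weight} $\omega_t$ is the probability of
the path $(W_0,\dots,W_t)$ that the walk has taken.

Under $\Prob$, the block $A_s$ is independent of everything before step $s$.
Given this past, $Z_s$ therefore equals $k\ge2$ with probability
$\Prob(X=k)\,k/n=p\,\Prob(Y=k)$. So the $Z_s$ are i.i.d.\ and independent of
$W_0$, and
\begin{equation}\label{eq:law}
S_t\overset{\rm d}=\sum_{i=1}^T\log Y_i,\qquad
\text{with $T\overset{\rm d}={\rm Bin}(t,p)$ independent of $(Y_i)$.}
\end{equation}

\begin{lemma}[Mass at the endpoint]\label{lem:key}
For all $t\ge0$,
\[
\eta_t(W_t)\ge\omega_t\qquad\text{and}\qquad
\E\big[\eta_t(W_t)-\omega_t\big]\le\frac1n.
\]
\end{lemma}
\begin{proof}
A path is no more likely than its endpoint, which is the first claim. Since
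$\E[1/Z_1]=1-p+\frac1n\ge\lambda$, we have
$\E[\omega_t]\ge\lambda^t\|\eta_0\|^2$. Thus, by \eqref{eq:L2},
\[
\E[\eta_t(W_t)]=\E\big[\|\eta_t\|^2\big]=\frac1n+\lambda^t\|\eta_0-\pi\|^2
\le\frac1n+\E[\omega_t].\qedhere
\]
\end{proof}

For $\theta>0$, let $\xi_t^\theta(x)=\mathsf P(W_t=x,\ \omega_t\le\theta)$ be the
mass brought to $x$ by light paths. This vector is $\cF_t$-measurable and
$0\le\xi_t^\theta\le\eta_t$. The two claims of the lemma give
\begin{equation}\label{eq:light}
\E\big[\|\xi_t^\theta\|^2\big]\le\E\Big[\sum_x\eta_t(x)\xi_t^\theta(x)\Big]
=\E\big[\eta_t(W_t)\IND\{\omega_t\le\theta\}\big]\le\theta+\frac1n.
\end{equation}

\subsection{General bounds for the mean}
\begin{lemma}\label{lem:bounds}
For all integers $t,r\ge0$ and all $a>0$,
\begin{align}
\E[\dtv(t)]&\ge\Prob(n\omega_t\ge e^a)-e^{-a},\label{eq:lb}\\
\E[\dtv(t+r)]&\le\Prob(n\omega_t>1)+e^{-pr/4}.\label{eq:ub}
\end{align}
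\end{lemma}
\begin{proof}
The lower bound follows from
\[
\dtv(t)=\sum_x\Big(\eta_t(x)-\frac1n\Big)_+
=\mathsf E\Big[\Big(1-\frac1{n\eta_t(W_t)}\Big)_+\Big]
\ge\mathsf E\Big[\Big(1-\frac1{n\omega_t}\Big)_+\Big].
\]
For the upper bound, let $\xi=\xi_t^{1/n}$ and
$h=1-\xi(V)=\mathsf P(n\omega_t>1)$. Write
\[
\eta_t-\pi=(\eta_t-\xi-h\pi)+v,\qquad v=\xi-\xi(V)\pi,
\]
and apply the next $r$ updates. The first term is a difference of two
nonnegative vectors of mass $h$, so its total variation norm stays at most $h$.
The second is $\cF_t$-measurable, with $v(V)=0$ and
$\E[\|v\|^2]\le\E[\|\xi\|^2]\le2/n$ by \eqref{eq:light}. By Cauchy--Schwarz and
\eqref{eq:L2}, its expected total variation norm after the updates is at most
$\frac12(2\lambda^r)^{1/2}\le e^{-pr/4}$.
\end{proof}

For a Dirac mass $\omega_t=e^{-S_t}$, so the lemma reads
\begin{equation}\label{eq:sandwich}
\Prob(S_t\le\log n-a)-e^{-a}\le D(t)\le\Prob(S_{t-r}<\log n)+e^{-pr/4},
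\qquad r\le t.
\end{equation}
When $N\to\infty$, both exponential terms vanish with the choice
\begin{equation}\label{eq:choice}
a=N^{1/4}\ll\mu\sqrt N,\qquad r=\lceil N^{1/4}/p\rceil\ll\sqrt N/p.
\end{equation}

\subsection{A general bound for the variance}
\begin{lemma}\label{lem:var}
For $0\le r\le t$,
\begin{equation}\label{eq:late}
\E\big[\var(\dtv(t)\mid\cF_r)\big]\le
2e^{-pr/2}\|\eta_0\|^2+\frac{t\,\E[X^2]}{n^2}.
\end{equation}
If $\eta_0$ is a Dirac mass, then
\begin{equation}\label{eq:var}
\var(\dtv(t))\le D(t-r)-D(t)+2e^{-pr/2}+\frac{t\,\E[X^2]}{n^2}.
\end{equation}
\end{lemma}
\begin{proof}
The function
$F_u(\eta)=\E[\|\varPsi_{A_u}\cdots\varPsi_{A_1}\eta-\pi\|_{\rm TV}]$ is convex
and $1$-Lipschitz for $\|\cdot\|_{\rm TV}$. Consider the martingale
$M_s=\E[\dtv(t)\mid\cF_s]=F_{t-s}(\eta_s)$, $s\le t$. An update moves only the
mass in its block, so
\[
|M_s-F_{t-s}(\eta_{s-1})|\le\|\eta_s-\eta_{s-1}\|_{\rm TV}\le\eta_{s-1}(A_s).
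\]
Now $F_{t-s}(\eta_{s-1})$ is $\cF_{s-1}$-measurable, and $M_{s-1}$ is the best
$\cF_{s-1}$-measurable approximation of $M_s$ in mean square. Therefore
\[
\E[(M_s-M_{s-1})^2]\le\E[\eta_{s-1}(A_s)^2]
\le p\,\E\big[\|\eta_{s-1}-\pi\|^2\big]+\frac{\E[X^2]}{n^2},
\]
where we applied \eqref{eq:sample} to $v=\eta_{s-1}-\pi$, given $\cF_{s-1}$ and
$|A_s|$. By \eqref{eq:L2}, the first term on the right is at most
$p\lambda^{s-1}\|\eta_0\|^2$. Summing over $r<s\le t$ and using
$\lambda\le1-p/2$ gives \eqref{eq:late}.

For \eqref{eq:var} we must add $\var(M_r)$. Since $\eta_r$ is a convex
combination of Dirac masses, $0\le M_r\le D(t-r)$. Also $\E[M_r]=D(t)\le1$.
Hence
\[
\var(M_r)\le D(t-r)D(t)-D(t)^2\le D(t-r)-D(t).\qedhere
\]
\end{proof}

\section{Mixing time and cutoff}\label{sec:cutoff}
Since $S_t$ is a sum of i.i.d.\ variables with values in $[0,\log n]$,
\begin{equation}\label{eq:moments}
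\E[S_t]=pt\mu=\frac t{\tent}\log n,\qquad
\var(S_t)\le pt\mu^2(1+\rho^2)\le\E[S_t]\log n.
\end{equation}

\subsection{Proof of Theorem \ref{th:order}}
Markov's inequality and \eqref{eq:sandwich} with $a=\frac12\log n$ give
$D(t)\ge1-2t/\tent-n^{-1/2}$. Thus $\tent\lesssim\tmix(\eps)$.

Conversely, let $c\ge2$ and $r=\lceil c\,\tent\rceil\le(c+1)\tent$. Then
$pr\ge c$ and $\E[S_r]\ge c\log n$. By \eqref{eq:moments} and Chebyshev's
inequality, $\Prob(S_r<\log n)\le4/c$. So $D(2r)\le4/c+e^{-c/4}$, which is less
than $\eps$ for large $c$.\qed

\subsection{Proof of Theorem \ref{th:cutoff}}
Take $a$ and $r$ as in \eqref{eq:choice}.

(a) Fix $z>0$ and let $g=\E[Y^{-z/\log n}]$. By assumption,
$\sum_{i\le N}\log Y_i/\log n\to1$ in probability. Bounded convergence gives
$g^{\lfloor N\rfloor}\to e^{-z}$, whence $N(1-g)\to z$. If $t\sim c\,\tent$ with
$c>0$, then
\[
\E\big[e^{-zS_t/\log n}\big]=\big(1-p(1-g)\big)^t\longrightarrow e^{-cz}.
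\]
As this holds for every $z>0$, we get $S_t/\log n\to c$ in probability. Since
$a\ll\log n$ and $r\ll\tent$, \eqref{eq:sandwich} shows that $D(c\,\tent)$ tends
to $1$ for $c<1$ and to $0$ for $c>1$.

(b) By \eqref{eq:H}, $\tw/\tent=(1+\rho)/\sqrt N\to0$. Let
$t=\lfloor\tent+\beta\tw\rfloor$ and $w=\mu(1+\rho)\sqrt N\gg a$. By
\eqref{eq:moments}, both $S_t$ and $S_{t-r}$ have mean $\log n+(\beta+o(1))w$
and variance at most $(1+o(1))w^2$. Chebyshev's inequality in
\eqref{eq:sandwich} gives $D(t)\le\beta^{-2}+o(1)$ for $\beta>0$, and
$D(t)\ge1-\beta^{-2}-o(1)$ for $\beta<0$. It remains to take
$|\beta|>\eps^{-1/2}$.\qed

\section{Cutoff profile}\label{sec:profile}
Throughout this section the hypotheses of Theorem \ref{th:profile} are in force.
Set $b=\mu\sqrt{(1+\rho^2)N}$.

\subsection{Fluctuations of the weight}
\begin{lemma}\label{lem:clt}
If $pt\sim N$, then $(S_t-pt\mu)/b$ converges in law to a standard Gaussian.
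\end{lemma}
\begin{proof}
By \eqref{eq:law}, $S_t-pt\mu$ has the law of
\[
\mu(T-pt)+R_{\lfloor N\rfloor}+(R_T-R_{\lfloor N\rfloor}).
\]
The last term is negligible, since its second moment is
\[
\sigma^2\,\E\big[|T-\lfloor N\rfloor|\big]
\le\sigma^2\big(\sqrt{pt}+|pt-N|+1\big)=o(b^2).
\]
Jensen's inequality for $x\log x$ gives $\log\E[X]\le\mu\ll\log n$, so $p\to0$.
Thus $\var(T)\sim N\to\infty$, and $G=(T-pt)/\sqrt N$ is asymptotically standard
Gaussian by the central limit theorem for binomials. So is the independent
variable $G'=R_{\lfloor N\rfloor}/(\sigma\sqrt N)$, by hypothesis; if
$\sigma=0$, let $G'$ be any standard Gaussian independent of $G$. The first two
terms, divided by $b$, add up to $(G+\rho G')/\sqrt{1+\rho^2}$. This converges
in law to a standard Gaussian along every subsequence on which the unit vector
$(1,\rho)/\sqrt{1+\rho^2}$ converges, and hence along the full sequence.
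\end{proof}

\subsection{Proof of Theorem \ref{th:profile}}
Fix $\beta\in\R$, put $y=-\beta(1+\rho)/\sqrt{1+\rho^2}$, and take $a,r$ as in
\eqref{eq:choice}, so that $a\ll b$ and $r\ll\tw$.

\smallskip\noindent\emph{The mean.}
Let $u$ be any integer sequence of the form $\tent+(\beta+o(1))\tw$. By
\eqref{eq:H} and the bound $1+\rho\le\sqrt{2(1+\rho^2)}$,
\[
pu=N+(\beta+o(1))(1+\rho)\sqrt N\sim N,\qquad
\frac{\log n-pu\mu}b=y+o(1).
\]
The sequence $u-r$ has the same form. Convergence of distribution functions to
$\Phi$ is always uniform, so by Lemma \ref{lem:clt} both
$\Prob(S_u\le\log n-a)$ and $\Prob(S_{u-r}<\log n)$ equal $\Phi(y)+o(1)$. By
\eqref{eq:sandwich},
\begin{equation}\label{eq:mean}
D(u)=\Phi(y)+o(1).
\end{equation}

\smallskip\noindent\emph{The variance.}
Let $t=\lfloor\tent+\beta\tw\rfloor$. Since \eqref{eq:mean} applies to both $t$
and $t-r$, we have $D(t-r)-D(t)\to0$. Also $pr\to\infty$. For the last term in
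\eqref{eq:var}, use $Y\le n$ and Markov's inequality for $(\log Y)^2$:
\[
\frac{t\,\E[X^2]}{n^2}=pt\,\frac{\E[Y]}n
\le pt\Big(\frac1{\sqrt n}+\Prob(Y>\sqrt n)\Big)
\le pt\Big(\frac1{\sqrt n}+\frac{4(1+\rho^2)}{N^2}\Big).
\]
This tends to zero by \eqref{eq:H}, because $pt\sim N\le\log_2n$. Thus
$\var(\dtv(t))\to0$. Together with \eqref{eq:mean}, this gives
$\dtv(t)-\Phi(y)\to0$ in $L^2$, and so in probability.\qed

\section{Deterministic block size}\label{sec:det}
We prove Theorem \ref{th:poisson}. Let $m=\lfloor1/\delta\rfloor\ge1$, so that
$k^m\ll n\ll k^{m+1}$. Put $t=\lfloor\beta n/k\rfloor$ and
$\ell=\Prob({\rm Poi}(\beta)<m)$. By the strong Markov property at $\tau$ and
symmetry, it suffices to show that $\dtv(t)\to\ell$ in probability when $\eta_0$
is uniform on a fixed set $A_0$ of size $k$. By \eqref{eq:late} with $r=0$,
\[
\var(\dtv(t))\le\frac2k+\frac{\beta k}n\longrightarrow0,
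\]
so only the mean has to be found.

\subsection{Lower bound}
Here $\omega_t=k^{-1-T}$, where $T\overset{\rm d}={\rm Bin}(t,k/n)$ converges in
law to ${\rm Poi}(\beta)$. For large $n$,
\begin{equation}\label{eq:poi}
\Prob(n\omega_t>1)=\Prob(n\omega_t\ge nk^{-m})=\Prob(T<m)\longrightarrow\ell.
\end{equation}
Taking $e^a=nk^{-m}$ in \eqref{eq:lb} gives $\E[\dtv(t)]\ge\ell-o(1)$.

\subsection{Upper bound}
Fix $\eps>0$, and call step $s$ \emph{bad} if $\eta_{s-1}(A_s)>(1+\eps)k/n$. Let
$\theta=k^{-m}$ and $\xi=\xi_{s-1}^\theta$. A path of weight greater than
$\theta$ has weight at least $k^{1-m}$, so there are at most $k^{m-1}$ such
paths up to time $s-1$. Their endpoints carry $\eta_{s-1}-\xi$, and $A_s$
contains one of them with probability at most $k^m/n$. Given $\cF_{s-1}$, the
variable $\xi(A_s)$ has mean at most $k/n$ and variance at most
$\frac kn\|\xi\|^2$, by \eqref{eq:sample} applied to $\xi-\xi(V)\pi$. So
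Chebyshev's inequality and \eqref{eq:light} give, uniformly in $s$,
\[
\Prob(s\text{ is bad})\le\frac{k^m}n+\frac n{\eps^2k}\Big(k^{-m}+\frac1n\Big)
=o(1).
\]

Let $B=\{x:\eta_t(x)>(1+\eps)/n\}$. A site of $B$ either lies in $A_0$ or was
last updated at a bad step. Hence $\E[|B|]\le k+kt\cdot o(1)=o(n)$. Finally,
\[
\dtv(t)\le\eps+\eta_t(B)
\le\eps+\mathsf P(n\omega_t>1)+|B|^{1/2}\,\|\xi_t^{1/n}\|.
\]
By Cauchy--Schwarz and \eqref{eq:light}, the last term has mean at most
$(2\E[|B|]/n)^{1/2}=o(1)$. With \eqref{eq:poi} we obtain
$\E[\dtv(t)]\le\eps+\ell+o(1)$, and $\eps$ is arbitrary.\qed

\begin{remark}
We have shown only that the light mass does not rise above the level $1/n$. It
need not be evenly spread: for $0<\beta<1$, at most $k+\beta n$ sites carry any
mass. For the same reason, the moment bound of \cite[Lemma 7.6]{CQS24}, which
would make each light layer nearly uniform, cannot hold as stated in the July
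2024 version. The argument above shows that the theorem is unaffected.
\end{remark}

\appendix
\section{Proof of Proposition \ref{pr:L2}}\label{app}
We have $\E[v(A)]=\frac kn\,v(V)=0$. Since $\sum_{x\ne y}v(x)v(y)=-\|v\|^2$,
\[
\E[v(A)^2]=\Big(\frac kn-\frac{k(k-1)}{n(n-1)}\Big)\|v\|^2
=\frac kn\,\frac{n-k}{n-1}\,\|v\|^2,
\]
which proves \eqref{eq:sample}. Next,
$\|\varPsi_Av\|^2=\sum_{x\notin A}v(x)^2+v(A)^2/k$ has expectation
\[
\Big(\frac{n-k}n+\frac{n-k}{n(n-1)}\Big)\|v\|^2
=\Big(1-\frac{k-1}{n-1}\Big)\|v\|^2.
\]
Averaging over $k$ gives the factor $\lambda$. As $\varPsi_Av$ again has zero
sum, \eqref{eq:L2} follows by induction.\qed

\end{document}
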